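# Merge-width is the dividing line for first-order logic on unit disk graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a class of unit disk graphs is monadically dependent if and only if it has bounded merge-width. Consequently, unless FPT = AW[∗], a hereditary class of unit disk graphs has fixed-parameter tractable first-order model checking exactly when it has bounded merge-width. The same holds for translates of any planar convex body and for axis-parallel unit segments. For unit disks, merge-width cannot be replaced by twin-width, and the equivalence fails for unit balls in ℝ³. This answers two questions of Geniet, Kim and Meijer.

## 1. Introduction

Hliněný, Pokrývka and Roy [1] proved that first-order (FO) model checking is fixed-parameter tractable (FPT) on restricted classes of circular-arc, circle, box, unit disk and visibility graphs. For unit disks, their restriction is that the centres lie on boundedly many horizontal lines. They also proved that the problem is AW[∗]-hard on all unit disk graphs.

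The best later results are the following. Statements that tractability *requires* something assume FPT ≠ AW[∗].

* A hereditary class of interval, circle or circular-arc graphs is tractable exactly when it has bounded twin-width [5, 6, 7]. The same holds for axis-parallel segments with finitely many lengths, provided that parallel segments are disjoint [7].
* Visibility graphs of simple polygons with bounded independence number have bounded twin-width [5].
* Dreier, Mählmann and Toruńczyk proved that model checking is FPT on every monadically dependent class [10], and AW[∗]-hard on every other hereditary class [9].
* Dreier, Mählmann, Pilipczuk and Toruńczyk [11] proved that monadically dependent classes have merge-width $n^{o(1)}$ at every fixed radius. In general this bound cannot be made constant.

The structure of the tractable classes of unit disk graphs remained open. Geniet, Kim and Meijer [7] asked whether they are exactly the classes of bounded twin-width. They also asked for geometric families in which bounded merge-width characterises monadic dependence. We answer both questions.

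**Theorem 1.** Let $\mathcal C$ be a class of intersection graphs of

(a) closed balls of a fixed norm on ℝ², with radii in a fixed finite set, or

(b) axis-parallel segments with lengths in a fixed finite set, overlaps allowed.

Then $\mathcal C$ is monadically dependent if and only if it has bounded merge-width. Hence, if $\mathcal C$ is hereditary and FPT ≠ AW[∗], FO model checking on $\mathcal C$ is FPT if and only if $\mathcal C$ has bounded merge-width.

Case (a) includes unit disks, unit boxes, and translates of any convex body $K$ (use the norm with unit ball $K-K$). The new content is structural: for these graphs, the bound $n^{o(1)}$ of [11] becomes $O(1)$. The last sentence of the theorem then follows from [9, 10]; we do not give a new model checking algorithm.

**Theorem 2.** Some monadically dependent class of unit disk graphs has unbounded twin-width. Some monadically dependent class of unit ball graphs in ℝ³ has unbounded merge-width.

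We also obtain an explicit tractable case with no restriction on the coordinates. A class is *half-graph-free* if, for some $k$, no member has distinct vertices $a_1,\dots,a_k,b_1,\dots,b_k$ such that $a_ib_j$ is an edge exactly when $i\le j$.

**Corollary 3.** Every half-graph-free class of type (a) or (b) has bounded merge-width and FPT FO model checking.

**Outline.** Section 3 covers the graph by bipartite graphs in which induced matchings are monotone. Section 4 proves a linear density bound. The difficulty there is that the geometric orders are not FO-definable. Section 5 coarsens one bipartite graph, with many choices at each step. Sections 6 and 7 use the density bound to make these choices compatibly. Section 8 proves Theorem 2 and Corollary 3.

## 2. Preliminaries

Write $M(u,v)\in\{0,1\}$ for adjacency. A *transduction* takes boundedly many copies of a structure, marks boundedly many arbitrary subsets, and defines a new structure by fixed FO formulas. A class is *monadically dependent* if no transduction produces all graphs from it. Transductions preserve this property.

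A *merge sequence* [8] of $G$ is a sequence $(\mathcal P_t,R_t)$ with the following properties.

* The partitions $\mathcal P_t$ of $V(G)$ become coarser, going from singletons to one part.
* The sets $R_t$ of *resolved* vertex pairs increase.
* Between any two parts of $\mathcal P_t$, possibly equal, the unresolved pairs are all edges or all non-edges.

Its *radius-$r$ width* is the largest number of parts of $\mathcal P_{t-1}$ met by a radius-$r$ ball of $(V(G),R_t)$. A class has *bounded merge-width* if, for each $r$, its graphs have merge sequences of bounded radius-$r$ width.

We use the product Ramsey theorem and the following results.

**(MW)** [8] Bounded twin-width implies bounded merge-width. Bounded merge-width is preserved by transductions and implies monadic dependence. For classes excluding a biclique as a subgraph, it is equivalent to bounded expansion.

**(MT)** [14] For each $t$ there is $c$ such that every 0/1 matrix with at most $n$ rows, at most $n$ columns and at least $cn$ ones has a *$t$-grid*. This is a division of the rows and of the columns into $t$ intervals such that each of the $t^2$ zones contains a 1.

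**(TW)** [4, 2] Let a class of ordered 0/1 matrices be closed under submatrices. Suppose it includes none of these six classes: the permutation matrices, their complements, and the four classes obtained from permutation matrices by propagating every 1 left, right, up or down. Then it has bounded twin-width. Hence, for some $t$, every member can be reordered to have no *$t$-mixed minor*. This is a division as above in which every zone has two distinct rows and two distinct columns.

A set *separates* two others if it contains one and is disjoint from the other. The next lemma is a form of a known criterion (see [16]).

**Lemma 4.** Fix a monadically dependent class, allowing boundedly many marks, and a finite set of formulas $\varphi(x;\bar y)$. Then there are no arbitrarily large square arrays $(x_{ij})$ in which every two rows, and every two columns, are separated by a set defined by one of these formulas with parameters.

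*Proof.* Suppose there are, and let each formula have at most $d$ parameters. Fix separating parameters for every pair of rows and every pair of columns.

Colour each choice of $2d+1$ rows and one column $j$ by the truth values of all $\varphi(x_{ij};\bar p)$. Here $i$ is one of the chosen rows, and $\bar p$ is assembled from the parameters of pairs of chosen rows. Pass to a large monochromatic subarray, and repeat with rows and columns exchanged.

Mark the subarray, its row parameters and its column parameters. Two entries are now in the same row exactly when they agree on all our formulas with marked row parameters. The same holds for columns. Thus "same row" and "same column" are definable. Marking subsets of the array then transduces all bipartite graphs, and hence all graphs. ∎

## 3. Cell systems

A pair $(A,B)$ of disjoint linearly ordered vertex sets is *slash-free* if there are no $a<a'$ in $A$ and $b<b'$ in $B$ with
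$$M(a,b')=M(a',b)=1,\qquad M(a,b)=M(a',b')=0.$$
Thus induced matchings of the bipartite graph are increasing, and induced matchings of its bipartite complement are decreasing. Equivalently, with neighbourhoods taken in $B$,
$$a<a'\ \Longrightarrow\ N(a)\setminus N(a')\text{ entirely precedes }N(a')\setminus N(a).\tag{1}$$
These bipartite graphs are studied in [19]. Harms and Zamaraev [15] use a related local structure of unit disk graphs.

A *cell system of degree $m$* for $G$ consists of a partition of $V(G)$ into *cells*, and a graph on the cells of maximum degree at most $m$, whose edges are called *views*. We require that:

* every cell is a clique or an independent set;
* every edge between different cells lies in a view;
* for every walk $A_0,\dots,A_k$ in the cell graph, the sets $A_j$ can be ordered so that all consecutive pairs are slash-free. Different occurrences of a cell may receive different orders.

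We identify a view with the bipartite graph between its two cells.

**Theorem 5.** A monadically dependent class of graphs with cell systems of bounded degree has bounded merge-width.

We prove this in Sections 4–7. First we deduce Theorem 1. By (MW), only the implication from monadic dependence needs proof.

### Balls

Let $K$ be the unit ball. Around each point of $\partial K$ choose linear coordinates $(x,y)$ and an open box $W\times W'$ in which $K$ is given by $y\le g(x)$. Here $g$ is concave and its graph over $W$ lies in the box. Take the boxes so small that no four sets of their diameters cover $\partial K$, and keep a finite subcover.

The *cone* of a box consists of the vectors with $x>0$ whose slope lies strictly between two chord slopes of $g|_W$. It is convex, and possibly empty.

*For any two boxes, some linear functional vanishes nowhere on their cones.* To see this, choose $z\in\partial K$ outside both boxes and their negatives. Let $\psi\ne0$ attain its maximum over $K$ at $z$. Suppose $\psi$ vanishes on a vector of slope $\mu$ in one of the cones. The concave function $g(x)-\mu x$ both increases and decreases on $W$, so its maximisers form a nonempty compact subinterval of $W$. By convexity, all maximisers of $y-\mu x$ over $K$ lie in that box. One of $z,-z$ is such a maximiser, a contradiction.

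Let a cell consist of the balls of one radius whose centres lie in one square of a sufficiently fine fixed grid. Let the views be the pairs of cells joined by an edge. The cells are cliques and the degree is bounded.

Consider a view $(A,B)$ that is not complete, and let $\tau$ be the sum of its two radii. The small set $(B-A)/\tau$ meets both $K$ and its complement, so it lies in one box. For an induced matching $ab,a'b'$, put
$$p=(b-a)/\tau,\quad \alpha=(a'-a)/\tau,\quad \beta=(b'-b)/\tau,\quad \phi(x,y)=y-g(x).$$
Then
$$\phi(p),\ \phi(p+\beta-\alpha)\ \le\ 0\ <\ \phi(p+\beta),\ \phi(p-\alpha).$$
Adding these inequalities gives
$$g(p_x)+g(p_x+\beta_x-\alpha_x)>g(p_x+\beta_x)+g(p_x-\alpha_x),$$
so $\alpha_x\beta_x>0$ by concavity. Moreover, translation by $\alpha$ increases $\phi$ somewhere in the box and decreases it elsewhere, and so does translation by $\beta$. Hence $\alpha$ and $\beta$ both lie in the cone, or both lie in its negative.

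Given a walk $A_0,\dots,A_k$, choose $\psi_j$ vanishing nowhere on the cones of the steps incident with $A_j$. Choose the signs successively so that $\psi_{j-1}$ and $\psi_j$ have the same sign on the cone of their common step. Order $A_j$ by $\psi_j$, breaking ties arbitrarily. Every induced matching is then increasing. We have a cell system, and Theorem 5 applies.

### Segments

Group the segments by direction, by length, and by the square of a fine fixed grid containing their lower or left endpoint. Two segments in one cell meet exactly when they are collinear.

Delete the edges inside each cell. For each line used by the cell, add a vertex adjacent to the segments of the cell on that line. The vertices added for one cell form a new cell. The old and new graphs are transductions of each other, so it suffices to give a cell system for the new graph.

Order each cell by the position of the supporting lines. We check that in each view the induced matchings are all increasing or all decreasing.

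* For a view containing a new cell this is immediate.
* Between parallel cells, adjacency means collinearity together with at most one nontrivial inequality along the line. Two edges of an induced matching therefore lie on different lines.
* Between a horizontal cell and a vertical cell, after reflections, adjacency of $a$ and $b$ means $x(b)\le x(a)+c$ and $y(a)\le y(b)+c'$. In an induced matching $ab,a'b'$, the two non-edges cannot violate the same inequality. If $ab'$ violates the first and $a'b$ the second, then $x(b)<x(b')$ and $y(a)<y(a')$.

Reversing orders successively along a walk gives a cell system. This proves Theorem 1 from Theorem 5.

## 4. A linear density bound

A *conjugate* of a poset is a strict partial order $\prec$ on the same set that compares exactly the incomparable pairs of the poset.

**Proposition 6.** Let $\mathcal K$ be a monadically dependent class of structures $(E,\sqsubseteq_1,\sqsubseteq_2)$, where $\sqsubseteq_i$ is a preorder with quotient poset $L_i$ and quotient map $f_i$. Suppose that in every structure $(f_1,f_2)$ is injective, and that there are a linear order $<$ on $E$ and conjugates $\prec_i$ of $L_i$ with
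$$f_i(e)\prec_i f_i(e')\ \Longrightarrow\ e<e'\qquad(i=1,2).$$
Then $|E|=O(|L_1|+|L_2|)$.

The orders $<$ and $\prec_i$ are not part of the structures. We need two lemmas.

**Lemma 7.** Let $t\ge(2n)^nn^2$. Let $(A_x)_{x\in X}$ be subsets of a finite linear order, with $X$ sorted lexicographically by characteristic vectors. Suppose there are intervals $I_1<\dots<I_t$ and blocks $X_1<\dots<X_t$ of indices such that, for all $i,j$, some $A_x$ with $x\in X_j$ meets $I_i$.

Then there are distinct indices $x_{ij}$ for $i,j\in[n]$, pairwise disjoint intervals $I'_i$, and pairwise disjoint intervals $J'_j$, such that $A_{x_{ij}}$ meets both $I'_i$ and $J'_j$.

*Proof.* Start with $(2n)^nn^2$ blocks. Let $y$ be the first index in the current blocks. Let $p(x)$ be the first position where $A_x$ and $A_y$ differ, or $\infty$ if they are equal. The function $p$ is nonincreasing, and $p(x)\in A_x$ whenever it is finite. Split the current blocks into $2n$ consecutive groups of equally many blocks.

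Suppose $p$ is nonconstant on every group. Then its values on groups $2,4,\dots,2n$ are finite and span disjoint intervals $J'_1,\dots,J'_n$. Put $I'_i=I_i$, and choose $x_{ij}$ in the $i$th block of group $2j$ so that $A_{x_{ij}}$ meets $I_i$.

Otherwise $p$ is constant on some group. If its value is $\infty$, the sets of that group are equal and have at least $n$ elements. If it is finite, these sets all contain it and agree up to it, and we repeat inside the group. After at most $n$ rounds we have finished or have found $n^2$ indices whose sets share $n$ elements. Use these $n$ singletons for both families of intervals. ∎

**Lemma 8.** Let $\mathcal K$ be a monadically dependent class of structures $(E,\sqsubseteq,\approx)$. Suppose that $\sqsubseteq$ is a preorder whose quotient poset $L$ has a conjugate, that $\approx$ is an equivalence, and that the quotient map $f:E\to L$ maps every $\approx$-class injectively onto a chain. Then $|E|=O(|L|+|E/{\approx}|)$.

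*Proof.* Suppose not. For arbitrarily large $\ell$, put $d=27^\ell$ and take a structure with $|E|>d(|L|+|E/{\approx}|)$. Cut each $\approx$-class into consecutive *pieces* of size $d$, leaving fewer than $d$ elements over. There are at least $|L|$ pieces. Marking their first elements and the leftovers makes "same piece" definable, independently of $d$. We shall contradict Lemma 4.

**Step 1: a tree.** For $u,v\in L$, write $u\sim v$ if they are comparable or equal. We build a tree $T$ of subsets of $L$, with root $L$.

At a node $U$ with $|U|>1$, choose and order a minimum dominating set of $(U,\sim)$. Call its members *pivots*. Assign each $u\in U$ to the first pivot $q\sim u$. Split the elements assigned to $q$ into those above, below and equal to $q$. The nonempty sets obtained are the children of $U$. They are proper subsets of $U$, so $T$ has at most $2|L|$ nodes.

At most nine pivots lie within distance 3 of any $u$ in $(U,\sim)$. Indeed, take the first and last elements of the radius-4 ball around $u$ in a linear extension of the conjugate $\prec$. Join them by a walk with at most nine vertices. Any element $w$ of the ball not on the walk lies between the ends $x,y$ of one of its edges. Then $w\sim x$ or $w\sim y$, since otherwise $x\prec w\prec y$. So the walk dominates the ball and can replace all the pivots in question. (This is the dominating path argument of [18].)

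Two consequences follow.

* A chain meets at most 27 children of any node.
* The children of a node can be 27-coloured so that distinct children of one colour have pivots at distance greater than 3.

**Step 2: defining the nodes on a path.** *For every path $U_0\supset U_1\supset\cdots$ from the root, two marks suffice to define each $U_s$, with at most two parameters, by a formula from a fixed finite list.*

Singletons are defined by equality. So assume that each $U_{s+1}$ lies strictly above or strictly below its pivot $p_s$. Let $Q_s\subseteq L$ be the set defined by the corresponding inequalities for $p_0,\dots,p_{s-1}$. Since $p_i\in U_i\subseteq Q_i$ for every $i$, the last lower bound and the last upper bound already define $Q_s$.

Mark red each pivot $q$ of $U_s$ that precedes $p_s$, and say that it has *level* $s$. No element $u\in U_{s+1}$ satisfies $u\sim q$. By minimality of the dominating set, some $w\in U_s$ has $w\sim q$ and $w\not\sim p_s$. Mark one such $w$ blue.

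A blue element chosen at level $s'$ lies in $Q_s$ exactly when $s'\ge s$. Hence a red element has level at least $s$ exactly when it is $\sim$-related to a blue element of $Q_s$. Finally, $U_s$ consists of the elements of $Q_s$ that are $\sim$-related to no red element of level less than $s$. This proves the claim.

**Step 3: a grid.** For each piece $h$, descend from the root, always entering a child that contains as much of $f(h)$ as possible. The number of remaining elements falls from $d$ to 1, by a factor of at most 27 per step. It therefore falls at least $\ell$ times.

At each of $\ell$ nodes $a$ where it falls, choose a *tooth* $e\in h$ with $f(e)$ in $a$ but not in the next node. Put $a(e)=a$ and $h(e)=h$. Mark the element of $h$ that reaches the final leaf, and denote it by $v(e)$ for each tooth $e$ of $h$. The function $v$ is definable.

Attach $h$ as a new child of that leaf. Doing this for all pieces gives a tree $T^+$. We count a node as its own ancestor. For every ancestor $y\in T$ of $h(e)$,
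$$f(e)\in y\iff y\text{ is an ancestor of }a(e).\tag{2}$$

For a node $x$, let $A_x$ be the set of proper ancestors of $x$ of the form $a(e)$ with $h(e)$ in the subtree of $x$. Sort the children of each node lexicographically by these subsets of their common root path. Order $T^+$ by preorder. This ordering is in the spirit of the lexicographic search in [2].

If there are $p$ pieces, then $T^+$ has at most $3p$ nodes, and there are $\ell p$ distinct pairs $(a(e),h(e))$. By (MT), for $t$ as large as we wish, there are preorder intervals $I_1<\dots<I_t$ and $J_1<\dots<J_t$, and teeth $e_{ij}$, with $a(e_{ij})\in I_i$ and $h(e_{ij})\in J_j$.

Since $a(e_{t1})$ precedes $h(e_{t1})$, we have $I_{t-1}<J_2$. Put $z=a(e_{t-1,t})$, and keep only $i\le t-2$ and $2\le j\le t-1$. Subtrees are preorder intervals. Hence all remaining $a(e_{ij})$ are ancestors of $z$, and all remaining $h(e_{ij})$ are descendants of $z$.

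**Step 4: a comb or a star.** Call the sets $\{h(e_{ij}):i\le t-2\}$ *columns*. Let $\kappa(y)$ count the columns meeting the subtree of $y$. These columns are consecutive, and all but at most two of them lie entirely in the subtree.

Fix a large $s$. Descend from $z$, always entering a child that maximises $\kappa$.

*Comb case: $\kappa$ falls by a factor of at most $s+1$ at every step.* For large $t$, the path has nodes $y_1,\dots,y_{s+1}$ with $\kappa(y_i)\ge\kappa(y_{i+1})+3$. For each $i\le s$, choose a column that lies under $y_i$ and avoids the subtree of $y_{i+1}$.

In the resulting array of teeth, the conditions $f(v(e))\in y_i$ separate the columns. By (2), the conditions $f(e)\in y$, for ancestors $y$ of $z$, separate the rows. All these conditions are definable by Step 2. This contradicts Lemma 4.

*Star case: at some node $x$ we have $\kappa(x)\ge s\mu+2$, where $\mu$ is the largest value at a child.* Take every $\mu$th column lying entirely under $x$. This gives $s$ columns, no two of which meet the subtree of the same child.

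Apply Lemma 7 to the sets $A_{x'}$ of the children $x'$ of $x$. We obtain a large array of distinct children $x_{ij}$, and teeth $e'_{ij},e''_{ij}$ whose pieces lie in the subtree of $x_{ij}$, such that
$$a(e'_{ij})\in I'_i,\qquad a(e''_{ij})\in J'_j.$$
By (2) and Step 2, the rows of $(e'_{ij})$ and the columns of $(e''_{ij})$ are definably separated. It remains to define the correspondence $e'_{ij}\leftrightarrow e''_{ij}$ between the two marked arrays.

If $x$ is a leaf of $T$, the correspondence is "same piece". Otherwise, use Ramsey's theorem to make all $x_{ij}$ have the same colour in the colouring of Step 1, and mark their pivots. Then $f(v(e'_{ij}))$ and $f(v(e''_{i'j'}))$ are $\sim$-related to a common marked pivot exactly when $(i,j)=(i',j')$.

Thus the columns of $(e'_{ij})$ are definably separated as well, again contradicting Lemma 4. ∎

*Proof of Proposition 6.* Associate with each element of $L_i$ the $<$-convex hull of its fibre. Incomparable elements of $L_i$ have disjoint hulls.

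For every $e$, the hulls of $f_1(e)$ and $f_2(e)$ meet, so one contains the left endpoint of the other. By symmetry, assume that for at least half of the elements $e$, the hull of $f_1(e)$ contains the left endpoint of the hull of $f_2(e)$. Keep only these elements. Among them, elements with equal $f_2$-values have distinct and comparable $f_1$-values. Apply Lemma 8, with equality of $f_2$ as $\approx$. ∎

## 5. Coarsening one view

Fix a class as in Theorem 5, with cell systems of degree $m$. In this section, constants depend only on the class, and neighbourhoods are taken inside the view under discussion.

**Lemma 9.** For some $t$, the matrix of every view can be ordered to have no $t$-mixed minor.

*Proof.* Start with slash-free orders. Sort the rows lexicographically, with 1 before 0. By (1), rows with incomparable neighbourhoods keep their relative order, so the matrix remains slash-free. Then sort the columns in the same way. Now, on either side, no neighbourhood is properly contained in a later one.

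Apply (TW) to the submatrices of these matrices. Slash-freeness excludes the first two of the six classes. Suppose that one of the other four occurs. Up to transposition, for every $n$ and every sequence of values in $\{0,\dots,n\}$, we then find columns $c_1,\dots,c_n$ and rows realising these values in order. Here a row has value $j$ if its neighbours among these columns are exactly $c_1,\dots,c_j$.

Use $n$ repetitions of the sequence $1,2,\dots,n-1,0,n$. Name the rows of the $i$th repetition $x_{i1},\dots,x_{i,n-1},o_i,l_i$. By the sorting there is $b_i\in N(o_i)\setminus N(l_i)$, and by (1) it precedes every $c_j$.

Every $x_{i'j}$ with $i'\le i$ is adjacent to $b_i$: otherwise rows $x_{i'j},o_i$ and columns $b_i,c_1$ violate slash-freeness. No $x_{i'j}$ with $i'>i$ is adjacent to $b_i$: otherwise rows $l_i,x_{i'j}$ and columns $b_i,c_n$ violate it. So the $b_i$ separate the rows of the array $(x_{ij})$, and the $c_j$ separate its columns. This contradicts Lemma 4. ∎

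### Divisions

We adapt the interval merging of [2], keeping many available merges as in [3]. Fix orders given by Lemma 9.

A *gap* is a pair of consecutive rows or of consecutive columns. A *corner* consists of a row gap and a column gap whose $2\times2$ submatrix has odd sum. The matrix of corners has no $2t$-grid, since taking every second interval of such a grid would give a $t$-mixed minor.

Consider a division of both sides into intervals, $\nu$ in total. It partitions the gaps into *slots*. The internal gaps of each interval form a slot, possibly empty, and each gap between two intervals forms a slot by itself. Join a row slot and a column slot if they contain a corner. By (MT), this graph has at most $c_0\nu$ edges, for a positive integer constant $c_0$.

Put $D=12c_0$. We start with singleton intervals and maintain that *the slot of every interval has degree at most $D$*.

A *candidate* is a pair of consecutive intervals whose two slots and intervening slot have total degree at most $D$. Merging a candidate preserves the invariant. If $\nu>2$, the side with more intervals has at least $\nu/6$ disjoint consecutive pairs. Hence
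$$\text{there are at least }\nu/12\text{ candidates.}\tag{3}$$

Intervals on opposite sides are *near* if their slots are adjacent, and *far* otherwise. We use the same words for their vertices. Near vertices remain near after a merge.

The vertices of an interval $I$ have at most $2^{D+1}$ different neighbourhoods among the vertices far from $I$. Indeed, delete the intervals near $I$ and cut at the boundary gaps adjacent to its slot. At most $D+1$ runs remain. On each run there is no corner inside $I$, so any two vertices of $I$ have equal or complementary neighbourhoods there.

### Types and classes

We maintain a set $S$ of *landmarks*. In each interval it contains exactly one vertex for each of these far neighbourhoods. After a merge we choose the new $S$ inside the old one, which is possible because far sets only shrink.

A *type* is a maximal set of vertices on one side with the same neighbourhood in $S$. Every interval meets $O(1)$ types. Replacing $v$ by its landmark shows that
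$$u,u'\text{ have the same type and are far from }v\ \Longrightarrow\ M(u,v)=M(u',v).\tag{4}$$

Put $b=(D+1)^2$. A type is *big* if it meets more than $b$ intervals, and *small* otherwise.

Let $X$ be big and let $Y$ be a type on the other side. Any two vertices of $Y$ are both far from some vertex of $X$. By (4), all far pairs in $X\times Y$ therefore have the same adjacency. Call it the *far value* of $X,Y$.

Each type is partitioned into *classes*, each declared *ordinary* or *generic*. We maintain the following.

* In a small type all classes are ordinary, and no interval meets two of them.
* A big type has at most one generic class and at most $b$ ordinary classes. Each ordinary class meets at most $b$ intervals.

Initially each type is one class, which is generic exactly when the type is big.

Suppose a candidate $\pi$ is merged into an interval $I^*$. Let $Z_\pi$ be the union of the new intervals within distance 2 of $I^*$ in the new nearness graph. It meets at most $D^2+2\le b$ old intervals.

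Landmarks are dropped only from $I^*$ and from intervals near it. A vertex outside $Z_\pi$ cannot distinguish a dropped landmark from its replacement. Thus each new type $X$ contains at most one old type not contained in $Z_\pi$. Call this old type $X_1$, taking $X_1=\emptyset$ if there is none, and put $X_2=X\setminus X_1\subseteq Z_\pi$. Update the classes as follows.

1. If $X$ is big, add $X_2$ to the generic class of $X_1$, creating that class if necessary.
2. If $X$ is small and $X_1\cap Z_\pi=\emptyset$, make $X_2$ one ordinary class.
3. If $X$ is small and $X_1\cap Z_\pi\ne\emptyset$, make $X$ one ordinary class.

All other classes are kept, and empty classes are ignored. The invariants persist. In case 2 this uses that $X_1$ was small and shares no interval with $X_2$.

### Errors and labels

Two classes $C,C'$ on opposite sides have a *default* $\delta(C,C')$. If one of them is generic, it is the far value of their types. Otherwise it is 1 if $C$ is complete to $C'$, and 0 if not.

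An *error* is a pair whose adjacency differs from the default of its classes. The *label* of a vertex consists of its class and the set of classes of its error neighbours. The label *mentions* all these classes.

A candidate *touches* a current class if merging the candidate would change the error status of a pair with an end in that class.

**Lemma 10.**

(i) Initially there are no errors. Each type has $O(1)$ classes. Each new class is a union of $O(1)$ old classes.

(ii) Each label mentions $O(1)$ classes, and there are $O(\nu)$ labels.

(iii) Each class is touched by $O(1)$ candidates.

*Proof.* By (4) and the definition of defaults:

(∗) the ends of an error are near, or lie in two ordinary classes between which there is a near pair.

Initially no pair is near. The rest of (i) follows from the construction.

Call ordinary classes, and types meeting at most $b+1$ intervals, *narrow* sets. Let $\Delta$ be the graph on intervals that joins two intervals if they are near or meet a common narrow set. It has bounded degree. By (∗), the ends of an error are at distance at most 3 in $\Delta$. So the labels of the vertices in one interval mention only $O(1)$ classes altogether. This gives (ii).

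For (iii), first note that each interval lies in $Z_\pi$ for only $O(1)$ candidates $\pi$. It is merged by at most 2 candidates, is near the merged interval for at most $2D$, and is at distance 2 from it for at most $2D^2$.

Fix $\pi$. Call the vertices of $X_2$ in cases 1 and 2, and those of $X$ in case 3, *moved*. The old type of a moved vertex is narrow and meets $Z_\pi$.

Suppose the default of the pair $u,v$ changes. Neither end is unmoved and generic. Indeed, if $u$ were, its old type would be big and $u$ would remain generic. That old type contains a vertex $x$ far from $v$ even after the merge, so both defaults would equal $M(x,v)$. Hence the old classes of $u$ and $v$ lie in narrow sets. Also, the ends are not both unmoved and ordinary, since then their classes would be unchanged. So one end is moved.

Contract the intervals of $Z_\pi$ to one vertex in the old graph $\Delta$. In the contracted graph, new near pairs and new ordinary classes have diameter at most 1. The pair $uv$ is an error before or after the merge, so its ends are at distance at most 3 by (∗). Both ends are therefore within distance 4 of $Z_\pi$.

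Thus a touched class meets at most $b+1$ intervals, one of which is within distance 4 of $Z_\pi$ in $\Delta$. This proves (iii). ∎

## 6. Counting labels along error walks

Put every view in an arbitrary state of the process of Section 5. Let $H$ be the graph of all errors, and let $\lambda_w(u)$ be the label of $u$ in view $w$. The *full label* $\lambda(u)$ consists of the cell of $u$ and its labels in all views at that cell. Constants may now also depend on $m$.

A pair of functions $f,g$ on a set $E$ is *$c$-sparse* if
$$|(f,g)(E')|\le c\,(|f(E')|+|g(E')|)\quad\text{for all }E'\subseteq E.$$
Suppose $f_1,g$ is $c$-sparse, and $f_2,g$ is $c$-sparse on each fibre of $f_1$. Summing over the fibres gives
$$|(f_1,f_2,g)(E')|\le c\,\big(|(f_1,f_2)(E')|+|(f_1,g)(E')|\big),$$
so the pair $(f_1,f_2),g$ is $(c+c^2)$-sparse.

Iterating on both sides gives a *product rule*. Two bounded-length tuples of functions form an $O(1)$-sparse pair, provided that each pair of components $f_i,g_j$ is $O(1)$-sparse on every set where all earlier components of both tuples are constant.

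A *tube* over a walk $A_0,\dots,A_k$ in the cell graph is a set $E$ with injections $u_j:E\to A_j$ and constants $\delta_j\in\{0,1\}$ such that
$$M(u_{j-1}(e),u_j(e'))\ne\delta_j\iff e=e'\qquad(1\le j\le k).$$

**Lemma 11.** On a tube of length $k\ge0$, let $f$ be a tuple of some of the functions $\lambda_w\circ u_0$, and let $g$ be a tuple of some of the functions $\lambda_w\circ u_k$. Then $f,g$ is $O_k(1)$-sparse.

*Proof.* Number the classes inside each type. Write a label as $(C;C_1,\dots,C_p)$, listing the neighbour classes in a fixed order. It is equivalent to the following bounded list of components:

* first, a bounded-range component recording $p$, the numbers of these classes within their types, and the defaults $\delta(C,C_i)$;
* then the type of $C$;
* then the types of $C_1,C_2,\dots$, padded with dummy values.

Apply the product rule. Bounded-range and dummy components are trivially sparse. So consider a type component $f'$ of $f$ and a type component $g'$ of $g$, on a set where all earlier components are constant. Keep one element for each value of $(f',g')$. We will apply Proposition 6 to a constant fraction of these elements.

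*Witnesses.* If $f'$ is the type of $C$, put $z(e)=u_0(e)$.

Otherwise $f'$ is the type of some $C_i$, and both $C$ and $\delta=\delta(C,C_i)$ are constant. Choose an error neighbour $z(e)\in C_i(e)$ of $u_0(e)$. Select each class independently with probability $1/2$. Retain $e$ if $C_i(e)$ is the only selected class among $C_1(e),\dots,C_p(e)$. Some selection retains a fraction at least $2^{-p}$. For retained elements,
$$M(u_0(e),z(e))\ne\delta,\qquad M(u_0(e),z(e'))=\delta\ \text{ if }f'(e)\ne f'(e').\tag{5}$$
Treat $g'$ in the same way.

*Definability.* Order the values of $f'$ by inclusion of their neighbourhoods in the landmark set, and do the same for $g'$. The resulting two preorders on the retained elements are obtained from $G$ by a transduction depending only on $k$. To see this, identify $e$ with $u_0(e)$ and mark the layers of the tube, the witnesses and the landmarks. The tube relations recover $u_k(e)$, and (5) recovers the type of a witness.

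*Conjugates.* Extend the walk at both ends by the views of $f'$ and $g'$, and take slash-free orders for the extended walk. For two types on the same side of a view, put $X\prec X'$ if the first landmark distinguishing them is adjacent to $X$ and the last is adjacent to $X'$.

This relation is the intersection of two lexicographic orders, and it compares only incomparable neighbourhoods. By (1) it compares all such pairs, and $X\prec X'$ implies that all of $X$ precedes all of $X'$. So it is a conjugate.

Order the retained elements by $u_0$. Each step of the tube preserves or reverses this order. By (5), so does the passage to witnesses, on pairs with different component values. After reversing either conjugate if necessary, Proposition 6 applies. ∎

**Lemma 12.** Suppose every view has at most $\nu$ intervals, and every radius-$k$ ball of $H$ contains at most $\rho$ full labels. Let $A_0,\dots,A_j$ be a walk in the cell graph with $j\le k$. Then the walks $u_0,\dots,u_j$ of $H$ with $u_i\in A_i$ realise $O_{k,\rho}(\nu)$ sequences of full labels.

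*Proof.* Induct on $j$. For $j=0$, add the views at $A_0$ one at a time, using Lemma 10(ii) and Lemma 11 for tubes of length 0.

Let $j\ge1$, and choose one walk $e=(u_0(e),\dots,u_j(e))$ for each sequence. For each position $i$, independently choose a random set $\Lambda_i$ containing each full label with probability $1/2$. Retain $e$ if, for every $i$, the label $\lambda(u_i(e))$ is the unique member of $\Lambda_i$ occurring within distance $k$ of the walk. This has probability at least $2^{-(k+1)^2\rho}$. Fix a choice that retains at least this fraction.

Suppose $u_{i-1}(e)u_i(e')\in H$ for retained $e,e'$. The part of $e'$ from position $i$ onward is within distance $k$ of $e$. The part of $e$ up to position $i-1$ is within distance $k$ of $e'$. Hence the labels agree at every position, and $e=e'$.

Let $\mu(e)$ record the full labels of the internal vertices and, for each step, the classes of its two ends in that step's view. On a fibre of $\mu$ the default of each step is fixed. By the preceding paragraph, the fibre is a tube. Its elements are determined by their two end labels. Applying Lemma 11 and summing over the fibres bounds the number of retained walks by
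$$O_k(1)\cdot\big(\#\{(\lambda(u_0(e)),\mu(e))\}+\#\{(\mu(e),\lambda(u_j(e)))\}\big).$$

The labels of $u_0,\dots,u_{j-1}$ determine the first kind of pair, up to $O(1)$ choices for the class of $u_j$. So the first count is $O_{k,\rho}(\nu)$ by induction. The second is symmetric. ∎

## 7. Proof of Theorem 5

At each time step we merge one candidate in one view. Let $H_t$ and $\lambda_t$ be the error graph and the full labels at time $t$. Let $B_t^k(U)$ be the set of vertices within distance $k$ of $U$ in $H_t$.

Let $\mathcal P_t$ group the vertices that lie in the same cell and have the same class in every view. These partitions become coarser. Between two parts in different cells, $H_t$ equals either $G$ or its complement. Inside a cell, $H_t$ has no edges.

**Lemma 13.** There is a constant $c_1$ with the following property. Let $s\le t$. Suppose $|\lambda_s(B_s^k(U))|\le K$, and $|\lambda_t(B_t^k(v))|\le\rho$ for every vertex $v$. Then
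$$|\lambda_t(B_t^k(U))|\le K(c_1+\rho).$$

*Proof.* If $u,u_0$ lie in one part of $\mathcal P_s$, then
$$uv\in H_t\ \Longrightarrow\ uv\in H_s\ \text{ or }\ u_0v\in H_s\ \text{ or }\ u_0v\in H_t.\tag{6}$$
Indeed, if the first two alternatives fail, then $M(u,v)=M(u_0,v)$, and the third follows.

From each part of $\mathcal P_s$ meeting $B_s^k(U)$, choose a representative closest to $U$ in $H_s$. The set $F$ of representatives has size at most $K$. Induction on $j\le k$, using (6), gives
$$B_t^j(U)\subseteq B_s^j(U)\cup B_t^j(F).$$
The set $B_t^k(F)$ has at most $K\rho$ full labels at time $t$.

Now let $u\in B_s^k(U)$ have representative $u_0$. By (6), each class mentioned by $\lambda_t(u)$ contains a class of the same view mentioned by $\lambda_s(u)$, $\lambda_s(u_0)$ or $\lambda_t(u_0)$. Thus $\lambda_s(u)$ leaves only a constant number $c_1$ of possibilities for $\lambda_t(u)$. ∎

**Lemma 14.** For every $R\ge1$ there are constants $\rho_0,\dots,\rho_R$ such that the process can be run, until every view has two intervals, with
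$$|\lambda_t(B_t^k(v))|\le\rho_k\qquad\text{for all }t,\ v\text{ and }k\le R.\tag{7}$$

*Proof.* Consider a state, and let $w$ be a view with the largest number $\nu>2$ of intervals. For a candidate $\pi$ of $w$, let $W_\pi$ consist of the vertices whose label in $w$ mentions a class touched by $\pi$. Membership depends only on the label. By Lemma 10, each vertex lies in $O(1)$ of these sets.

If (7) holds for radius $k$ in this state, apply Lemma 12 to the boundedly many cell walks of length at most $k$ that start in a cell of $w$. It gives
$$\sum_\pi|\lambda(B^k(W_\pi))|\le C(k,\rho_k)\,\nu\tag{8}$$
for a positive function $C$ depending only on the class and on $m$. Define
$$\rho_0=1,\qquad K_k=24R\,C(k,\rho_k),\qquad \rho_{k+1}=1+mK_k(c_1+\rho_k).$$

Initially (7) holds because there are no errors. Suppose it holds at time $t$. By (8), for each $k<R$, at most $\nu/(24R)$ candidates violate
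$$|\lambda_t(B_t^k(W_\pi))|\le K_k.\tag{9}$$
By (3), some candidate satisfies (9) for all $k<R$. Merge it.

We prove (7) at time $t+1$ by induction on the radius. Radius 0 is trivial. Assume it for a radius $k<R$.

Fix $v$, and let $U$ be its set of error neighbours in one view at time $t+1$. If $U\ne\emptyset$, consider the last step $s\to s+1$ that changed this set, and let $\pi$ be the candidate merged then. The class of $v$ was touched, so all previous error neighbours of $v$ in this view lay in $W_\pi$. Each newly acquired neighbour lay in a touched class. Hence $U\subseteq W_\pi$, where $W_\pi$ is taken at time $s$.

By (9) at time $s$ and Lemma 13, the set $B_{t+1}^k(U)$ has at most $K_k(c_1+\rho_k)$ full labels. Summing over the at most $m$ views at $v$ proves (7) for radius $k+1$. ∎

It remains to make the resolved pairs increase with time. Conversions of this kind are due to Drabik et al. [12]. We give a direct argument for our case.

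Fix $r$, and apply Lemma 14 with $R=3r+1$. Choose nested sets $T_0\supseteq T_1\supseteq\cdots$ such that $T_t$ contains exactly one vertex of each part of $\mathcal P_t$. Refine $\mathcal P_t$ to $\mathcal P_t^*$ according to the neighbours that a vertex has in $T_t$ outside its own cell. These partitions also become coarser. Put
$$R_t=\{uv:\ \operatorname{dist}_{H_s}(u,v)\le3\text{ for all }s\ge t\}.$$
The sets $R_t$ increase, and $R_0=\emptyset$.

*Homogeneity.* Only parts in different cells need checking. Suppose an edge $uv$ and a non-edge $u'v'$ are both unresolved, where $u,u'$ share a part of $\mathcal P_t^*$ and so do $v,v'$. Let $X\ni u$ and $Y\ni v$ be their parts in $\mathcal P_t$.

For some $s\ge t$, the distance from $u$ to $v$ in $H_s$ exceeds 3. This $H_s$ equals the complement of $G$ on $X\times Y$. So no walk of three non-edges of $X\times Y$ joins $u$ to $v$. Similarly, no walk of three edges of $X\times Y$ joins $u'$ to $v'$. But one of these walks always exists:

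* If $uv'$ and $u'v$ are both edges, use $u',v,u,v'$.
* If both are non-edges, use $u,v',u',v$.
* Otherwise, by symmetry of the two sides, assume $uv'$ is an edge and $u'v$ is not. The vertex $y\in T_t\cap Y$ is adjacent to both of $u,u'$ or to neither. Use $u',y,u,v'$ or $u,y,u',v$, respectively.

*Width.* The radius-$r$ ball around $v$ in $R_t$ lies in $B_t^{3r}(v)$. By (7) and Lemma 10(i), the set $B_t^{3r+1}(v)$ meets $O_r(1)$ parts of $\mathcal P_{t-1}$. It therefore contains $O_r(1)$ vertices of $T_{t-1}$. No other vertex of $T_{t-1}$ has an error to $B_t^{3r}(v)$, so those vertices cause no further splitting there. Hence $B_t^{3r}(v)$ meets $O_r(1)$ parts of $\mathcal P_{t-1}^*$.

Prepend the singleton partition with no resolved pairs. At the end of the process, every cell has $O(1)$ refined parts. Append a last step that resolves all pairs inside cells and views and merges everything. Its radius-$r$ balls meet at most $(m+1)^r$ cells.

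We have constructed a merge sequence of radius-$r$ width $O_r(1)$. This proves Theorem 5, and hence Theorem 1. ∎

## 8. The remaining results

### Proof of Corollary 3

The modification of segment graphs in Section 3 preserves half-graph-freeness. Indeed, a large half-graph meets boundedly many cells, so a large sub-half-graph lies in one view. The new views are star forests, and the other views are unchanged. It therefore suffices to show that a half-graph-free class with cell systems of bounded degree is monadically dependent.

Suppose it is not. We use the forbidden-pattern theorem of [13]. It gives $r\ge1$ and, for every $n$, a graph in the class with distinct vertices $a_i,p^1_{ij},\dots,p^r_{ij},b_j$ for $i,j\in[n]$, as follows. Between any two consecutive layers in the list
$$\{a_i\},\ \{p^1_{ij}\},\ \dots,\ \{p^r_{ij}\},\ \{b_j\},$$
the edges are exactly the pairs on the paths $a_ip^1_{ij}\cdots p^r_{ij}b_j$, or exactly the other pairs.

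For $n\ge3$, consecutive vertices of these paths are at distance at most 3. So the configuration meets boundedly many cells. By Ramsey's theorem, pass to a $2\times2$ subconfiguration in which each layer lies in one cell. Consecutive layers have both edges and non-edges between them, so their cells are distinct and form a walk in the cell graph.

Take slash-free orders for this walk. In the layer $\{p^1_{ij}\}$, one row entirely precedes the other. In the layer $\{p^r_{ij}\}$, one column entirely precedes the other. The intermediate steps preserve or reverse the order. The first two of the four entries would thus form both a row and a column, a contradiction. Now apply Theorem 1 and [10]. ∎

### Proof of Theorem 2: unit disks

We realise two half-graphs joined by long paths. This pattern was used for other geometric families in [7]. Points are adjacent when their distance is at most 1.

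Fix $\ell\ge2$ and a permutation $\sigma$ of $[n]$. Choose sufficiently small angles $0<\theta_1<\dots<\theta_n$, and then a sufficiently small $\eta>0$. Use the following layers.

* Layer 0 consists of the points $z_j=(\eta(j+\frac12),0)$ for $j\in[n]$.
* For $1\le s\le\ell$, layer $s$ consists of the points $p_{si}$ with polar coordinates $(s+\eta\sigma(i),\theta_i)$.
* Layer $\ell+1$ consists of points $z'_j$ on the $x$-axis near $(\ell+1,0)$. Choose $z'_j$ so that its unit circle meets the circle of radius $\ell$ about the origin at an angle slightly larger than $\theta_j$.

Each layer is a clique, and there are no edges between nonconsecutive layers. Between layers $s$ and $s+1$ with $1\le s<\ell$, the edges are exactly the *radial* edges $p_{si}p_{s+1,i}$. Since
$$|p_{1i}-z_j|=1+\eta\big(\sigma(i)-(j+\tfrac12)\cos\theta_i\big)+O(\eta^2),$$
the pair $p_{1i}z_j$ is an edge exactly when $\sigma(i)\le j$. The pair $p_{\ell i}z'_j$ is an edge exactly when $i\le j$. Call this graph $G_{\ell,\sigma}$.

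For fixed $\ell$, marking the layers defines both the order by $i$ and the order by $\sigma(i)$ on layer 1. Choose these to be the row-by-row and column-by-column orders of an array. By Lemma 4 and (MW), the graphs $G_{\ell,\sigma}$ have unbounded twin-width for each fixed $\ell$. Choose $G_\ell=G_{\ell,\sigma_\ell}$ with twin-width at least $\ell$.

We show that $\{G_\ell\}$ has bounded merge-width. Fix $r$. We may ignore the finitely many graphs with $\ell\le2r+2$. Use the following merge sequence.

1. Resolve all radial edges, and merge each of the layers $2,\dots,\ell-1$ into one part.
2. For $j=1,\dots,n$, form the parts $\{z_1,\dots,z_j\}$ and $\{p_{1i}:\sigma(i)\le j\}$, and resolve all pairs between them.
3. Do the same at the other end.
4. Resolve all pairs in equal or consecutive layers, and merge everything.

A radius-$r$ ball meets at most $2r+1$ layers and cannot reach both ends. It meets at most two parts of the preceding partition in each layer. So the width is at most $4r+2$. By (MW), the class is monadically dependent. ∎

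### Proof of Theorem 2: unit balls in ℝ³

Let $F$ be a bipartite graph with both sides indexed by $[n]$. For small $\varepsilon>0$, take the points
$$a_k=\big(2k\varepsilon,\,0,\,1-(k^2+\tfrac12)\varepsilon^2\big),\qquad b_k=\big(0,\,2k\varepsilon,\,-1+(k^2+\tfrac12)\varepsilon^2\big),$$
and the point $p_{ij}=\big(i\varepsilon,\,j\varepsilon,\,(j^2-i^2)\varepsilon^2/2\big)$ for every edge $ij$ of $F$. Then
$$|a_k-p_{ij}|^2=1+\varepsilon^2\big(2(i-k)^2-1\big)+O(\varepsilon^4),$$
$$|b_k-p_{ij}|^2=1+\varepsilon^2\big(2(j-k)^2-1\big)+O(\varepsilon^4).$$
The resulting graph is the 1-subdivision of $F$ with each of its three layers made a clique. It and the subdivision are transductions of each other.

For each $d$, choose a $d$-regular bipartite graph $F$ of girth at least $d$. The subdivisions form a nowhere dense class of unbounded expansion. This class is monadically dependent by [17], and it has unbounded merge-width by (MW). Both properties transfer to the unit ball graphs. ∎

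## References

1. P. Hliněný, F. Pokrývka, B. Roy. FO model checking of geometric graphs. arXiv:1709.03701.
2. É. Bonnet, E. J. Kim, S. Thomassé, R. Watrigant. Twin-width I: tractable FO model checking. *J. ACM*, 2022.
3. É. Bonnet, C. Geniet, E. J. Kim, S. Thomassé, R. Watrigant. Twin-width II: small classes. SODA 2021.
4. É. Bonnet, U. Giocanti, P. Ossona de Mendez, P. Simon, S. Thomassé, S. Toruńczyk. Twin-width IV: ordered graphs and matrices. *J. ACM*, 2024.
5. É. Bonnet, D. Chakraborty, E. J. Kim, N. Köhler, R. Lopes, S. Thomassé. Twin-width VIII: delineation and win-wins. IPEC 2022.
6. P. Hliněný, F. Pokrývka. Twin-width and limits of tractability of FO model checking on geometric graphs. arXiv:2204.13742.
7. C. Geniet, G. Kim, L. Meijer. First-order logic and twin-width for some geometric graphs. SoCG 2026; arXiv:2512.21896.
8. J. Dreier, S. Toruńczyk. Merge-width and first-order model checking. STOC 2025; arXiv:2502.18065.
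9. J. Dreier, N. Mählmann, S. Toruńczyk. Flip-breakability: a combinatorial dichotomy for monadically dependent graph classes. STOC 2024.
10. J. Dreier, N. Mählmann, S. Toruńczyk. First-order model checking on monadically dependent graph classes. arXiv:2611.08143.
11. J. Dreier, N. Mählmann, M. Pilipczuk, S. Toruńczyk. Monadically dependent graph classes have almost bounded merge-width. arXiv:2611.06804.
12. K. Drabik, M. Dumas, C. Geniet, J. Nowakowski, M. Pilipczuk, S. Toruńczyk. Variants of merge-width and applications. arXiv:2602.23867.
13. J. Dreier, I. Eleftheriadis, N. Mählmann, R. McCarty, M. Pilipczuk, S. Toruńczyk. First-order model checking on monadically stable graph classes. FOCS 2024.
14. A. Marcus, G. Tardos. Excluded permutation matrices and the Stanley–Wilf conjecture. *J. Combin. Theory Ser. A*, 2004.
15. N. Harms, V. Zamaraev. Randomized communication and implicit representations for matrices and graphs of small sign-rank. arXiv:2307.04441.
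16. S. Braunfeld, M. C. Laskowski. Characterizations of monadic NIP. *Trans. Amer. Math. Soc. Ser. B*, 2021.
17. H. Adler, I. Adler. Interpreting nowhere dense graph classes as a classical notion of model theory. *European J. Combin.*, 2014.
18. D. G. Corneil, S. Olariu, L. Stewart. Asteroidal triple-free graphs. *SIAM J. Discrete Math.*, 1997.
19. P. Hell, J. Huang, J. C.-H. Lin, R. M. McConnell. Bipartite analogues of comparability and cocomparability graphs. *SIAM J. Discrete Math.*, 2020.
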